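\documentclass[12pt]{article}

\usepackage{geometry,amsmath,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Short Proofs of Limit Theorems for\\ Empirical Optimal Transport Maps and Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kono (2026) showed that the error of an empirical quadratic transport map has no nonzero weak limit in $L^2$ under any scaling when $d \geq 2,$ whereas suitable scalar functionals of the map are asymptotically normal when $d \in \{2, 3\}.$
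We give short proofs of both theorems in full generality.
For the first, the fact that the empirical map takes at most $n$ values replaces the identification of a Gaussian limit, the spectral theorem, and Weyl's law.
It also improves the bound on tight scalings from $o(\sqrt n)$ to $o(n^{1/d}).$
For the second, we estimate the map error directly from the convexity of the empirical potential, so that neither a Wasserstein stability inequality nor a random matching theorem is needed.
As in the original proofs, we cite the existence and regularity of the population map.
No other result on optimal transport is used.
\end{abstract}

\section{Introduction} \label{sec:introduction}

\subsection{Motivation and basic setup}
The quadratic transport map from a fixed reference law to an outcome law serves as a multivariate quantile function.
Wasserstein costs and several measures of risk are scalar summaries of this map.
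When the outcome law is estimated from a sample, one would like to know whether the estimated map has a limit distribution, and whether its summaries do.

Let $\mu$ be a known law on a bounded convex domain $\Omega \subset \bR^d,$ and let $P$ be an unknown law on a bounded convex domain $\Lambda \subset \bR^d.$
For a law $R$ on $\overline \Lambda,$ denote the transport map from $\mu$ to $R$ by $T_R = \nabla \varphi_R,$ where $\varphi_R$ is convex and has $\mu$-mean zero.
Throughout, $Y_1, \ldots, Y_n$ are independent with law $P,$ and $P_n$ is their empirical measure.
A functional $\cJ$ of the potential defines a parameter and its plug-in estimator,
$$
    \theta (P) \coloneqq \cJ (\varphi_P), \qquad \widehat \theta_n \coloneqq \cJ (\varphi_{P_n}).
$$

\citet{kono} answers both questions.
The first answer is negative: the map itself has no useful limit.
We prove it in the following form, which is Theorem 1.1 of that paper with a stronger bound on $a_n$ when $d \geq 3.$

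\begin{theorem}[Failure of process convergence] \label{thm:process}
Let Assumption \ref{ass:base} hold, let $d \geq 2,$ and let $a_n \to \infty$ be deterministic.
Suppose that $a_n (\varphi_{P_n} - \varphi_P)$ is tight in $H^1 (\Omega),$ or that $a_n (T_{P_n} - T_P)$ is tight in $L^2 (\mu; \bR^d).$
Then
$$
    a_n = o (n^{1/d}), \qquad \text{in particular} \qquad a_n = o (\sqrt n),
$$
and both sequences tend to zero in probability in their respective norms.
Thus neither sequence is tight for $a_n = \sqrt n,$ and neither has a nonzero weak limit for any $a_n \to \infty.$
\end{theorem}
The proof is in Appendix \ref{app:process}.

The second answer is positive.
The parameter has an expansion
\begin{equation} \label{eq:introexp}
    \theta (R) - \theta (P) = (R - P) \psi_P + O \left(\norm{T_R - T_P}_{L^2 (\mu)}^r\right)
\end{equation}
with an exponent $r \in (1, 2]$ depending on $\cJ,$ and $\sqrt n (\widehat \theta_n - \theta (P))$ is asymptotically normal if $d \in \{2, 3\}$ and $r > d / 2$ \citep[Theorems 3.1 and 4.3]{kono}.
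These statements are Theorems \ref{thm:expansion} and \ref{thm:clt} below.

\subsection{Overview of the results}
We prove all three theorems without using any lemma of \citet{kono}.
The expansion (\ref{eq:introexp}) follows in a few lines from its hypotheses, and there we keep Kono's argument.
The substance lies in the other two theorems, and our simplifications concern these.

\medskip
\noindent
\textbf{Failure of process convergence.}
The original proof extracts a weak limit of the root-$n$ errors and identifies its projections as Gaussian.
It then diagonalizes the linearized Monge--Amp\`ere operator and bounds the eigenvalues by the min--max principle and Weyl's law, in order to show that the limit would have infinite energy.
A further compactness argument treats slower scalings.

We use a volume count instead.
A tight sequence stays, with high probability, near finitely many smooth fields $\nabla w.$
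If $a_n (T_{P_n} - T_P)$ is within $\varepsilon$ of $\nabla w,$ then $T_{P_n}$ is within $\varepsilon / a_n$ of $T_P + \nabla w / a_n.$
For large $n$ the latter map is bi-Lipschitz, with constants that do not depend on $w.$
The former takes at most $n$ values, so the two are at least $c n^{-1/d}$ apart.
Hence $a_n n^{-1/d} \leq \varepsilon / c,$ and $\varepsilon$ is arbitrary.
One Taylor expansion of $w$ then shows that the rescaled error vanishes.
The only probabilistic input is the variance of a sample mean.

\medskip
\noindent
\textbf{Central limit theorem.}
The task is to make the remainder in (\ref{eq:introexp}) negligible at $R = P_n.$
The original proof bounds the map error by $W_2 (P_n, P)$ and then quotes the matching theorems of \citet{agt} for $d = 2$ and \citet{hgt} for $d \geq 3.$

We obtain the same rate directly.
Put $u \coloneqq \varphi_{P_n} - \varphi_P,$ and let $\mu_n$ be the empirical measure of the points $T_P^{-1} (Y_i),$ which form a sample from $\mu.$
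Two tangent-plane inequalities give
$$
    \norm{\nabla u}_{L^2 (\mu)}^2 \leq C (\mu_n - \mu) u.
$$
Since $u$ is a convex function minus a smooth one, it exceeds its average over an interior ball of radius $h$ by at most $C h^2.$
We may therefore replace $u$ by this average and finish with the Cauchy--Schwarz inequality.
The same computation covers every $d \geq 2$ and loses no logarithm.

\subsection{Related literature}
The theorems, the functional assumptions, and the adjoint construction are due to \citet{kono}.
That work builds on the linearization of tested maps in \citet{gswa}, and on the obstructions found by \citet{sadhu} for finitely supported targets and by \citet{manoleclt} for smoothed maps on the torus.
Our Lemma \ref{lem:comparison}(ii) is a quantitative, one-sided form of the test-function step in Kono's proof of Theorem \ref{thm:process}.

The volume count is the classical lower bound for quantization; see \citet{dudley} and \citet{graf}.
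\citet{gms} use the related fact that $\varphi_{P_n}$ has at most $n$ affine pieces to bound its $L^1$ error from below.
Applied to $T_P$ alone, the count gives only $a_n = O (n^{1/d}),$ which does not exclude $a_n = \sqrt n$ in the plane.
What we add is that the count holds uniformly over smooth perturbations of $T_P.$
This turns $O$ into $o$ without recourse to the logarithmic lower bound of \citet{akt}.

The rate for the map error is known; see \citet{manoleplugin} for its reduction to a Wasserstein rate.
Lemma \ref{lem:energy} is a variant of the semi-dual inequalities of \citet{hutter}, \citet{ghosal}, and \citet{deb}, written with the primal potentials.
\citet{mnw} exploit the semiconcavity of potentials through metric entropy, whereas we use only a sub-mean-value inequality.
Smoothing an empirical measure and estimating a negative Sobolev norm is an idea that we take from \citet{ast}, \citet{bobkov}, and \citet{divol}.
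The last of these is closest to our rate argument.
It bounds Wasserstein distances on the torus, using the comparison inequality of \citet{peyre}.
We need no such comparison, and we treat a domain with boundary.
We do not recover the finer asymptotics of \citet{agt} and \citet{hgt}, which the central limit theorem does not require.

\subsection{Organization}
Section \ref{sec:setup} states the assumptions and the cited results.
Section \ref{sec:expansion} contains the expansion and three deterministic inequalities, and Section \ref{sec:statistics} applies them to the plug-in estimator.
The proofs are collected in the appendix.
Theorem \ref{thm:process} relies only on Sections \ref{sec:distributions} and \ref{sec:potentials} and on Appendix \ref{app:process}.

\subsection{Notation}
We write $Q f$ for $\int f \, d Q$ and $S_\# Q$ for the image of $Q$ under $S.$
Single bars denote the Euclidean norm of a vector, the operator norm of a matrix, or the volume of a set.
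The norm $\norm{\cdot}$ without a subscript is that of $L^2 (\mu),$ and $B_h$ is the open ball of radius $h$ about the origin.
With the unitary Fourier transform,
$$
    \norm{f}_{H^{-1}}^2 \coloneqq \int_{\bR^d} \frac{|\widehat f (\xi)|^2}{1 + |\xi|^2} \, d \xi,
    \qquad \text{so that} \qquad
    \int_{\bR^d} v f \, d z \leq \norm{v}_{H^1 (\bR^d)} \norm{f}_{H^{-1}}.
$$
The constant $C$ may change from line to line.
It depends only on $\mu,$ $P,$ and, where a functional is involved, the constants in Assumption \ref{ass:functional}.

\section{Setup, definitions, and assumptions} \label{sec:setup}

\subsection{Distributions and transport} \label{sec:distributions}
\begin{assumption}[Population distributions] \label{ass:base}
The sets $\Omega, \Lambda \subset \bR^d,$ $d \geq 2,$ are bounded convex domains with $C^{1, 1}$ boundaries.
The laws $\mu$ on $\overline \Omega$ and $P$ on $\overline \Lambda$ have densities $\rho$ and $p$ that are strictly positive and H\"older continuous on these closed sets.
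\end{assumption}
This assumption is in force from now on.
It is implied by Assumption 2.1 of \citet{kono}, which asks for $C^{2, 1}$ boundaries and $C^{1, \alpha}$ densities.

We cite two results on optimal transport.
The first is the theorem of \citet{brenier}; see also \citet[Theorem 2.12]{villani}.
For each law $R$ on $\overline \Lambda,$ there is a gradient $T_R$ of a convex function with $(T_R)_\# \mu = R.$
It is unique up to $\mu$-null sets and is the optimal map for quadratic cost.
The second result concerns the population map $T_P = \nabla \varphi_P.$

\begin{lemma}[Population regularity; \citealp{caffarelli,clw}] \label{lem:regularity}
The potential $\varphi_P$ belongs to $C^2 (\overline \Omega),$ and the eigenvalues of $H_P \coloneqq D^2 \varphi_P$ lie in an interval $[m, M] \subset (0, \infty).$
The map $T_P$ is a homeomorphism from $\overline \Omega$ onto $\overline \Lambda$ and a $C^1$ diffeomorphism from $\Omega$ onto $\Lambda.$
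\end{lemma}
In detail, \citet{caffarelli} shows that $\varphi_P$ solves $\det D^2 \varphi_P = \rho / (p \circ T_P)$ with $T_P (\Omega) = \Lambda,$ and that $T_P$ is H\"older continuous on $\overline \Omega.$
The right-hand side of the equation is therefore positive and H\"older continuous.
Theorem 1.1 of \citet{clw} then gives $\varphi_P \in C^{2, \beta} (\overline \Omega)$ for some $\beta > 0,$ and the equation bounds the eigenvalues from below.

Since $\Omega$ is convex, it follows that for all $z, z' \in \overline \Omega,$
\begin{equation} \label{eq:bilip}
    (T_P (z') - T_P (z))^\top (z' - z) \geq m |z' - z|^2,
    \qquad
    |T_P (z') - T_P (z)| \leq M |z' - z|.
\end{equation}

\subsection{Potentials and pullback to the reference domain} \label{sec:potentials}
Let $\cV \coloneqq \{v \in H^1 (\Omega) \mid \mu v = 0\}.$
By Poincar\'e's inequality, $\norm{\nabla v}$ is a Hilbert norm on $\cV$ equivalent to the $H^1$ norm.
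As $T_R$ takes values in $\overline \Lambda,$ it is the gradient of a unique convex $\varphi_R \in \cV,$ which is Lipschitz on $\overline \Omega$ with constant $\sup_{y \in \Lambda} |y|.$
The map $R \mapsto \varphi_R$ is continuous from the weak topology to $\cV,$ so all statistics below are measurable.\footnote{Let $R_j \to R$ weakly.
By Arzel\`a--Ascoli, each subsequence of $\varphi_{R_j}$ has a further subsequence with a uniform limit, which is convex and has mean zero.
By convexity the gradients converge almost everywhere, and they are bounded.
The gradient of the limit thus sends $\mu$ to $R,$ and Brenier's uniqueness identifies the limit as $\varphi_R.$}

Write $F_P \coloneqq T_P^{-1}.$
For a law $R$ on $\overline \Lambda,$ define
$$
    u_R \coloneqq \varphi_R - \varphi_P, \qquad
    S_R \coloneqq F_P \circ T_R, \qquad
    \nu_R \coloneqq (F_P)_\# R.
$$
Then $T_R = T_P \circ S_R$ and $(S_R)_\# \mu = \nu_R.$
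Hence, for every continuous $v$ on $\overline \Omega,$
\begin{equation} \label{eq:pullback}
    (\nu_R - \mu) v = \int_\Omega (v \circ S_R - v) \, d \mu,
    \qquad \text{and} \qquad
    \norm{T_R - T_P} \leq M \norm{S_R - \id}.
\end{equation}
The measure $\mu_n \coloneqq \nu_{P_n}$ is the empirical measure of the independent points $F_P (Y_i),$ each of law $\mu.$
In particular, for every real or complex measurable $f$ with $|f| \leq 1,$
\begin{equation} \label{eq:variance}
    \bE [\mu_n f] = \mu f, \qquad \bE \left[|(\mu_n - \mu) f|^2\right] \leq 1 / n.
\end{equation}

\subsection{Functional assumptions}
Let $\cJ$ be a real Borel function on the set of all potentials $\varphi_R,$ viewed as a subset of $\cV,$ and put $\theta (R) \coloneqq \cJ (\varphi_R).$
By Lemma \ref{lem:regularity}, the form $\int \nabla g^\top H_P^{-1} \nabla v \, d \mu$ is an equivalent inner product on $\cV.$
Each continuous linear form $D_P$ on $\cV$ therefore has a unique representer $g_P \in \cV,$ its \emph{adjoint}, satisfying
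\begin{equation} \label{eq:adjoint}
    D_P (v) = \int_\Omega \nabla g_P^\top H_P^{-1} \nabla v \, d \mu, \qquad v \in \cV.
\end{equation}
Set $\psi_P \coloneqq g_P \circ F_P.$
Because $F_P$ is a bi-Lipschitz $C^1$ diffeomorphism, the Sobolev chain rule gives $\psi_P \in H^1 (\Lambda)$ and
\begin{equation} \label{eq:chain}
    \nabla \psi_P (T_P) = H_P^{-1} \nabla g_P \quad \mu\text{-almost everywhere}.
\end{equation}
Also $P \psi_P = \mu g_P = 0$ and $P \psi_P^2 = \mu g_P^2.$
The following hypothesis is Assumption 2.2 of \citet{kono}, who verifies it for a range of examples.

\begin{assumption}[Functional approximation] \label{ass:functional}
There are a continuous linear form $D_P$ on $\cV,$ an exponent $r \in (1, 2],$ and a constant $C_0$ with the following properties.
\begin{enumerate}[(1)]
\item The adjoint $g_P$ has a version that is continuous on $\overline \Omega,$ and $\psi_P$ is formed from this version.
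\item For every law $R$ on $\overline \Lambda,$ the quantity
$$
    E_1 (R) \coloneqq \cJ (\varphi_R) - \cJ (\varphi_P) - D_P (u_R)
$$
satisfies $|E_1 (R)| \leq C_0 \norm{T_R - T_P}^r.$
\item For every law $R$ on $\overline \Lambda,$ the quantity
$$
    E_2 (R) \coloneqq \int_\Omega \left(\psi_P (T_R) - \psi_P (T_P) - \nabla \psi_P (T_P)^\top (T_R - T_P)\right) d \mu
$$
satisfies $|E_2 (R)| \leq C_0 \norm{T_R - T_P}^r.$
\end{enumerate}
\end{assumption}

\section{Linearization and deterministic bounds} \label{sec:expansion}
Nothing in this section is random, and $R$ is an arbitrary law on $\overline \Lambda.$

\subsection{General expansion}
\begin{theorem}[Linear expansion] \label{thm:expansion}
Under Assumptions \ref{ass:base} and \ref{ass:functional},
$$
    \theta (R) - \theta (P) = (R - P) \psi_P + \cR (R, P),
    \qquad
    |\cR (R, P)| \leq 2 C_0 \norm{T_R - T_P}^r.
$$
\end{theorem}
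The proof is in Appendix \ref{app:deterministic}.

\subsection{Map stability}
To control the remainder, we first bound the map error by a linear expression in $\nu_R - \mu.$
\begin{lemma}[Energy inequality] \label{lem:energy}
Under Assumption \ref{ass:base},
$$
    \norm{T_R - T_P}^2 \leq \frac{2 M^2}{m} \, (\nu_R - \mu) u_R.
$$
\end{lemma}

The test function $u_R$ depends on $R,$ and we remove it by smoothing.
For $h > 0,$ let $k_h$ be the uniform probability density on $B_h,$ and let
$$
    \Gamma_h \coloneqq \{z \in \overline \Omega \mid \operatorname{dist} (z, \partial \Omega) < h\}.
$$
\begin{lemma}[Map stability] \label{lem:stability}
Under Assumption \ref{ass:base}, for every $h > 0,$
$$
    \norm{T_R - T_P}^2 \leq C \left(\norm{k_h * (\nu_R - \mu)}_{H^{-1}}^2 + h^2 + h \, \nu_R (\Gamma_h)\right).
$$
\end{lemma}
Both lemmas are proved in Appendix \ref{app:deterministic}.

\subsection{Comparison with a smooth perturbation}
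The next lemma is the basis of Theorem \ref{thm:process}.
The function $w$ determines how large $a$ must be, but it does not affect the constant.
\begin{lemma}[Smooth comparison] \label{lem:comparison}
Under Assumption \ref{ass:base}, there is a constant $C_1,$ depending only on $\mu$ and $P,$ with the following property.
Let $w \in C^\infty (\overline \Omega),$ let $a > 2 \norm{D^2 w}_\infty / m,$ and put $W \coloneqq a (T_R - T_P).$
\begin{enumerate}[(i)]
\item If $R$ is supported on at most $n$ points, then $a n^{-1/d} \leq C_1 \norm{W - \nabla w}.$
\item For every $R,$ we have $\norm{W}^2 \leq C_1 \left(\norm{W - \nabla w}^2 + a \, |(\nu_R - \mu) w|\right).$
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:process}.

\section{Empirical central limit theorem} \label{sec:statistics}

\subsection{Remainder control}
Taking expectations in Lemma \ref{lem:stability} with $h = n^{-1/d}$ gives the rate of the empirical map.
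\begin{lemma}[Empirical transport error] \label{lem:rate}
Under Assumption \ref{ass:base}, for all $n \geq 2,$
$$
    \bE \left[\norm{T_{P_n} - T_P}^2\right] \leq C a_{n, d},
    \qquad
    a_{n, d} \coloneqq
    \begin{cases}
        n^{-1} \log n, & d = 2, \\
        n^{-2/d}, & d \geq 3.
    \end{cases}
$$
\end{lemma}
The proof is in Appendix \ref{app:empirical}.

\subsection{Gaussian limits}
\begin{theorem}[Empirical central limit theorem] \label{thm:clt}
Let Assumptions \ref{ass:base} and \ref{ass:functional} hold with $d \in \{2, 3\}$ and $r > d / 2.$
Then
$$
    \sqrt n (\widehat \theta_n - \theta (P))
    = \frac{1}{\sqrt n} \sum_{i = 1}^n \psi_P (Y_i) + o_P (1)
    \rightsquigarrow N (0, \sigma_P^2),
$$
where $\sigma_P^2 \coloneqq P \psi_P^2 = \mu g_P^2$ and $\rightsquigarrow$ denotes weak convergence.
\end{theorem}
The proof is in Appendix \ref{app:empirical}.

\begin{remark}[Bootstrap and efficiency]
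The bootstrap and efficiency theorems of \citet[Theorems 4.5 and 5.1]{kono} each need one more bound on the map error, and both bounds follow from our lemmas.
If $P_n^\ast$ is the bootstrap empirical measure, then $\nu_{P_n^\ast}$ satisfies (\ref{eq:variance}) with $2 / n$ in place of $1 / n,$ as one sees by conditioning on the sample.
The proof of Lemma \ref{lem:rate} uses no other property of $\mu_n,$ so its conclusion holds for $P_n^\ast.$
If $d R = (1 + t \eta) \, d P$ with $\eta$ bounded and centered, then $(\nu_R - \mu) u_R = t \int u_R \, (\eta \circ T_P) \, d \mu.$
Lemma \ref{lem:energy} and Poincar\'e's inequality then give $\norm{T_R - T_P} \leq C |t| \norm{\eta}_{L^2 (P)}.$
\end{remark}

\section{Conclusion}
Both limit theorems follow from elementary properties of the empirical transport, once the population map is known to be regular.
The empirical map takes at most $n$ values, and this rules out a limit for the rescaled map.
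The empirical potential is convex, and this makes the map error small enough for scalar inference in dimensions two and three.

\appendix

\section{Proofs}

\subsection{Linear expansion and map stability} \label{app:deterministic}
\begin{proof}[Proof of Theorem \ref{thm:expansion}]
This argument is that of \citet{kono}.
By (\ref{eq:adjoint}) and (\ref{eq:chain}),
$$
    D_P (u_R) = \int_\Omega \nabla \psi_P (T_P)^\top (T_R - T_P) \, d \mu = (R - P) \psi_P - E_2 (R),
$$
where the second equality holds because $T_R$ and $T_P$ send $\mu$ to $R$ and $P.$
Thus $\cR (R, P) = E_1 (R) - E_2 (R).$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
For almost every $z,$ the point $z' \coloneqq S_R (z)$ satisfies $\nabla \varphi_R (z) = T_P (z').$
Convexity of $\varphi_R$ at $z$ and strong convexity of $\varphi_P$ at $z'$ give
$$
    \varphi_R (z') - \varphi_R (z)
    \geq T_P (z')^\top (z' - z)
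    \geq \varphi_P (z') - \varphi_P (z) + \frac m2 |z' - z|^2.
$$
That is, $u_R \circ S_R - u_R \geq \frac m2 |S_R - \id|^2.$
Integrate against $\mu$ and apply (\ref{eq:pullback}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Write $\nu \coloneqq \nu_R$ and $\delta \coloneqq \norm{T_R - T_P}.$
We have $\norm{u_R}_{H^1 (\Omega)} \leq C \delta$ and $\norm{u_R}_{W^{1, \infty} (\Omega)} \leq C.$
A bounded Lipschitz domain has a linear extension operator that is bounded from $W^{1, q} (\Omega)$ to $W^{1, q} (\bR^d)$ for all $1 \leq q \leq \infty$ at once \citep[Chapter VI, Theorem 5]{stein}.
So $u_R$ extends to a $C$-Lipschitz function $u$ on $\bR^d$ with $\norm{u}_{H^1 (\bR^d)} \leq C \delta.$
Put $u_h \coloneqq k_h * u$ and split
$$
    (\nu - \mu) u = (\nu - \mu) u_h + \mu (u_h - u) + \nu (u - u_h).
$$
Since $k_h$ is even, the first term equals $\int u \, (k_h * (\nu - \mu)) \, d z,$ which is at most $C \delta \norm{k_h * (\nu - \mu)}_{H^{-1}}.$
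The second term is at most
$$
    C \norm{u_h - u}_{L^2 (\bR^d)} \leq C h \norm{\nabla u}_{L^2 (\bR^d)} \leq C h \delta.
$$
For the third term, let $z \in \overline \Omega \setminus \Gamma_h,$ so that $z + B_h \subset \Omega.$
The average of $\varphi_R$ over this ball is at least $\varphi_R (z),$ by convexity.
The average of $\varphi_P$ is at most $\varphi_P (z) + M h^2 / 2,$ by Taylor's formula.
Hence $u - u_h \leq M h^2 / 2$ on $\overline \Omega \setminus \Gamma_h,$ while the Lipschitz bound gives $u - u_h \leq C h$ on $\Gamma_h.$

Lemma \ref{lem:energy} now yields
$$
    \delta^2 \leq C \delta \left(\norm{k_h * (\nu - \mu)}_{H^{-1}} + h\right) + C h^2 + C h \, \nu (\Gamma_h).
$$
Young's inequality absorbs the factor $\delta$ into the left-hand side.
\end{proof}

\subsection{Empirical transport bound and Gaussian limit} \label{app:empirical}
\begin{proof}[Proof of Lemma \ref{lem:rate}]
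Apply Lemma \ref{lem:stability} with $R = P_n$ and $h = n^{-1/d},$ and note that $h^2 \leq C a_{n, d}.$
By (\ref{eq:variance}), $\bE [\mu_n (\Gamma_h)] = \mu (\Gamma_h) \leq C h.$\footnote{After a translation, $B_b \subset \Omega$ for some $b > 0.$
For $h < b,$ convexity gives $(1 - h / b) \Omega + B_h \subset \Omega.$
So $\Gamma_h$ is disjoint from $(1 - h / b) \Omega,$ and $|\Gamma_h| \leq d h |\Omega| / b.$
For $h \geq b$ the bound is trivial.}
It remains to bound the Sobolev norm.

The Fourier transform of $k_h * (\mu_n - \mu)$ at $\xi$ equals $\widehat k_h (\xi) \, (\mu_n - \mu) f_\xi,$ where $f_\xi (z) \coloneqq e^{-i \xi^\top z}.$
We use (\ref{eq:variance}), the bound $|\widehat k_h| \leq 1$ on $|\xi| \leq 1 / h,$ and Plancherel's identity $\int |\widehat k_h|^2 = |B_h|^{-1}$ on the complement:
$$
    \bE \left[\norm{k_h * (\mu_n - \mu)}_{H^{-1}}^2\right]
    \leq \frac1n \int_{\bR^d} \frac{|\widehat k_h (\xi)|^2}{1 + |\xi|^2} \, d \xi
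    \leq \frac1n \left(\int_{|\xi| \leq 1 / h} \frac{d \xi}{1 + |\xi|^2} + \frac{h^2}{|B_h|}\right).
$$
The expression in parentheses is at most $C \log n$ if $d = 2,$ and at most $C h^{2 - d} = C n^{1 - 2/d}$ if $d \geq 3.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Theorem \ref{thm:expansion}, Jensen's inequality, and Lemma \ref{lem:rate} give
$$
    \sqrt n \, \bE [|\cR (P_n, P)|] \leq C \sqrt n \, a_{n, d}^{r / 2},
$$
which tends to zero because $r > d / 2.$
This proves the asymptotically linear representation.
The variables $\psi_P (Y_i)$ are i.i.d., bounded, and centered, so the classical central limit theorem completes the proof.
\end{proof}

\subsection{Failure of process convergence} \label{app:process}
\begin{proof}[Proof of Lemma \ref{lem:comparison}]
(i)
Put $G \coloneqq T_P + \nabla w / a.$
By (\ref{eq:bilip}) and the choice of $a,$ we have $|G (z') - G (z)| \geq \frac m2 |z' - z|$ on $\Omega.$
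The preimage under $G$ of a closed ball of radius $s$ therefore has diameter at most $4 s / m,$ and hence volume at most $(4 s / m)^d.$
Since $T_R$ takes at most $n$ values outside a null set,
$$
    \mu (|T_R - G| \leq s) \leq n \norm{\rho}_\infty (4 s / m)^d.
$$
The right-hand side equals $1 / 2$ for $s = \frac m4 (2 n \norm{\rho}_\infty)^{-1/d}.$
For this $s,$
$$
    \norm{W - \nabla w} = a \norm{T_R - G} \geq a s / \sqrt 2.
$$

(ii)
Put $V \coloneqq a (S_R - \id).$
Since $T_R = T_P \circ S_R,$ (\ref{eq:bilip}) gives $W^\top V \geq m |V|^2.$
By Taylor's formula and the choice of $a,$
\begin{align*}
    a (w \circ S_R - w)
    & \geq \nabla w^\top V - \frac m4 |V|^2 \\
    & \geq \frac{3 m}{4} |V|^2 - |W - \nabla w| \, |V|
    \geq \frac m2 |V|^2 - \frac1m |W - \nabla w|^2.
\end{align*}
Integrate against $\mu.$
By (\ref{eq:pullback}), the left-hand side becomes $a (\nu_R - \mu) w,$ and $\norm{W} \leq M \norm{V}.$
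\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Under either hypothesis, $W_n \coloneqq a_n (T_{P_n} - T_P)$ is tight in $L^2 (\mu; \bR^d).$
Fix $\varepsilon \in (0, 1)$ and a compact set that contains each $W_n$ with probability at least $1 - \varepsilon.$
The gradients of $H^1$ functions in this set form a totally bounded family, and $C^\infty (\overline \Omega)$ is dense in $H^1 (\Omega).$
So there are $w_1, \ldots, w_k \in C^\infty (\overline \Omega)$ for which the events
$$
    A_n \coloneqq \left\{\min_{j \leq k} \norm{W_n - \nabla w_j} \leq \varepsilon\right\}
$$
all have probability at least $1 - \varepsilon.$
For large $n,$ Lemma \ref{lem:comparison} applies to every $w_j$ with $a = a_n$ and $R = P_n.$

As $A_n$ is nonempty, part (i) gives $\limsup_n a_n n^{-1/d} \leq C_1 \varepsilon.$
Since $\varepsilon$ is arbitrary, $a_n = o (n^{1/d}),$ and so $a_n = o (\sqrt n).$

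By (\ref{eq:variance}), it follows that $X_n \coloneqq a_n \max_{j \leq k} |(\mu_n - \mu) w_j|$ tends to zero in probability.
Part (ii) gives $\norm{W_n}^2 \leq C_1 (\varepsilon^2 + X_n)$ on $A_n.$
Therefore
$$
    \limsup_n \bP \left(\norm{W_n}^2 > 2 C_1 \varepsilon^2\right) \leq \varepsilon,
$$
and $\norm{W_n} \to 0$ in probability.
By Poincar\'e's inequality, the same holds for $a_n \norm{\varphi_{P_n} - \varphi_P}_{H^1 (\Omega)}.$
The last assertion follows because a weakly convergent sequence of random elements of a separable Hilbert space is tight.
\end{proof}

\end{document}
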